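\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\GL}{{\mathrm{GL}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Emergence of the sphere from random fuzzy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuum limit of the integral over the Dirac operators of a fuzzy space is investigated. A quartic action, with coefficients independent of the matrix size $N$, is shown to have a first-order phase transition at inverse temperature $12\log N+6\log\log N+O(1)$. At lower temperatures the random spectral triple converges to the round 2-sphere: its eigenvalues, eigenspinors and Connes distance all converge. At higher temperatures no rescaling gives a limit of non-zero extent. The same negative conclusion is proved for polynomial spectral actions with bounded couplings, including those of Barrett and Glaser at their phase transitions.
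\end{abstract}

\section{Introduction}

A statistical theory of geometry is a sum over configurations, almost none of which resemble space. The first thing one wants to know about such a theory is whether the configurations that dominate the sum do resemble space when the number of degrees of freedom is large. In non-commutative geometry a configuration is a spectral triple \cite{Connes}, and the question is whether a random Dirac operator can converge to the Dirac operator of a manifold.

Barrett \cite{Barrett} gave a setting in which this question is precise. A fuzzy space is a real spectral triple over the algebra of $N\times N$ matrices, and its Dirac operators form a finite-dimensional vector space $\mathcal G$. An action $S$ then defines a probability measure proportional to $e^{-S(D)}\dd D$, now called a Dirac ensemble. The space $\mathcal G$ contains the fuzzy sphere \cite{Madore,GP,Barrett}, but it is not at all obvious that the integral can find it.

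Simulations by Barrett and Glaser \cite{BG}, with the spectral action $\Tr(g_2D^2+D^4)$, found phase transitions near which the density of eigenvalues resembles that of a manifold. This was pursued in \cite{Glaser,BDG}; the subject is reviewed in \cite{HKPV}. The ensembles built from a single matrix have been analysed in detail at large $N$ \cite{KP,DG,Bukor}, but in these the Connes distance is infinite. For matrix models with Yang-Mills and Chern-Simons terms \cite{ARS}, a transition to a fuzzy sphere phase is known from simulation and perturbation theory \cite{ABNN,DOY}. There appears to be no proof, in any of these models, that the random spectral triple converges to a manifold.

This paper gives an ensemble for which such a proof is possible, and determines the temperatures at which the manifold appears. A Dirac operator of Clifford type $(0,3)$ is given by a number $m$ and a Hermitian $2N\times2N$ matrix $\theta=1\otimes H+\sum_i\sigma_i\otimes L_i$, with $H$ and the $L_i$ traceless. Writing $\tr$ for the normalised trace, the action is
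\begin{equation}\label{action}
S=\tr\theta^4+\tfrac43\tr\theta^3-(\tr\theta^2)^2+\tr\theta^2\,\tr H^2 ,
\end{equation}
and the weight is $\exp\bigl(-\beta S-\beta(m-1)^2\bigr)$. The integral is over all of $\mathcal G$. No background is chosen and no radius is specified. The main result, theorem \ref{thm:main}, is that there is a first-order transition within a bounded distance of
\begin{equation}\label{betac}
\beta^*=12\log N+6\log\log N .
\end{equation}
For larger $\beta$ the random Dirac operator, with no rescaling, converges to that of the unit sphere. For smaller $\beta$ the space is crumpled, meaning that in any metric limit all of the volume is at one point.

The action \eqref{action} is not a function of the spectrum of $D$ alone, and theorem \ref{thm:spectral} explains why. Polynomial spectral actions with bounded couplings give crumpled spaces for every Clifford type with at least two gamma matrices. So the manifold-like eigenvalue densities seen in \cite{BG} are not accompanied by a manifold. In type $(0,3)$ this persists for multi-trace spectral actions of bounded degree, with couplings growing as any power of $N$, provided that the rescaled density of states has a limit with bounded, infinite support.

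The definitions and the two theorems are given in \S\ref{sec:random}. A stability theorem for the fuzzy sphere is proved in \S\ref{sec:stable}. For the exact fuzzy sphere, convergence of the metric goes back to Rieffel \cite{Rieffel}. Here the commutation relations are allowed to fail by $o(N)$, which is far larger than the gaps in the spectrum, so neither symmetry nor perturbation theory is available. They are replaced by an exact identity for coherent states.

The measure on $\mathcal G$ is computed in \S\ref{sec:measure}. The joint distribution of the eigenvalues of $\theta$ and $H$ is bounded everywhere by a simple expression in three Hermitian matrices, and is equal to it on an explicit cone around the fuzzy sphere. The closest earlier work is that of Steinacker and Szabo \cite{Steinacker,SS}. The idea of treating the fuzzy sphere as a $2N\times2N$ matrix with two eigenvalues, and $H$ as a moment map, is due to them. They impose the two eigenvalues and their multiplicities as a constraint and compute the partition function of the resulting gauge theory. In the present model this structure has to be produced by the integral.

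Crumpling is treated in \S\ref{sec:crumpled}, by adapting Voiculescu's argument that finite free entropy excludes almost central elements \cite{Voiculescu}. The competition between energy and entropy is analysed in \S\ref{sec:transition}, which completes the proof of the main theorem.

The scope of the result should be kept in mind. The limit obtained is two-dimensional and does not fluctuate, so it is a classical vacuum of the theory. Nothing is claimed about which phase occurs in the bounded window around $\beta^*$. Whether a space of higher dimension, or a random metric, can be obtained in the same way is left open.

\section{Random fuzzy spaces}\label{sec:random}

The trace is written $\Tr$ and the normalised trace $\tr$. The operator norm is $\|A\|$, and $|A|=(\tr A^*A)^{1/2}$. Lebesgue measure on a Euclidean space is normalised so that the unit ball has volume one. The letters $C$ and $c$ denote positive constants, independent of $N$ and $\beta$, that may change from line to line. The size $N$ is always taken sufficiently large, and $\nu=N^2-1$.

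\subsection{Dirac operators}

A fuzzy space of type $(p,q)$ has the algebra $M(N,\C)$ acting on the left in $\mathcal H=V\otimes M(N,\C)$, with $V$ an irreducible Clifford module. According to \cite{Barrett}, its Dirac operators are
\begin{equation}\label{general}
D=D_0\otimes1+\sum_{i=1}^g\omega_i\otimes[K_i,\cdot\,]_\pm .
\end{equation}
The $K_i$ are arbitrary traceless Hermitian matrices, each bracket is a commutator or an anticommutator, and the $\omega_i$ are Hermitian multiples of products of gamma matrices, orthonormal for $\tr$. If $p+q\ge2$ then $g\ge2$. Putting $|K|^2=\sum|K_i|^2$, one has $|D|^2=|D_0|^2+2|K|^2$ and $\|[D,a]\|\ge|[K,a]|$.

For type $(0,3)$, $V=\C^2$ and the real structure is $J(v\otimes a)=v^\perp\otimes a^*$, with $v^\perp=(-\overline v_2,\overline v_1)$. Using the Hermitian Pauli matrices,
\begin{equation}
D=m+\{H,\cdot\,\}+\sum_i\sigma_i\otimes[L_i,\cdot\,]=m+\theta+J\theta J^{-1},
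\end{equation}
with $\theta$ acting by left multiplication. The matrices $\theta$ form a space $\mathcal T$ of dimension $4\nu$. The partial trace over $\C^2$ is $\Tr_2\theta=2H$.

\begin{example}\label{ex:sphere}
Let $\Lambda_i^{(n)}$ be the spin matrices of the irreducible $n$-dimensional representation of $\SU(2)$. The choice $m=1$, $H=0$, $L_i=\Lambda_i^{(N)}$ gives the Grosse-Pre\v snajder operator \cite{GP}. Then $\theta$ has eigenvalue $\frac12(N-1)$ with multiplicity $N+1$ and $-\frac12(N+1)$ with multiplicity $N-1$. The action is $S=-\nu/12$.
\end{example}

The commutative counterpart acts on functions $S^2\to\C^2$ by
\begin{equation}
d=1+\sum_i\sigma_i\ell_i,\qquad \ell=-i\,n\times\nabla,
\end{equation}
where $n\in S^2$. It is conjugate to the Dirac operator of the unit sphere by a unitary that commutes with all functions \cite{Barrett}. Its eigenvalues are $\pm k$, $k=1,2,\ldots$, with multiplicity $2k$, and its eigenspinors are polynomials in $n$.

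\subsection{Continuum limits}

The Connes distance is determined by the Lipschitz ball
$$\{a=a^*:\|[D,a]\|\le1\}.$$

\begin{definition}\label{def:metric}
Let $\Sigma$ be a compact metric space with a probability measure $\tau$. A sequence of fuzzy spaces $D_N$ converges metrically to $(\Sigma,\tau)$ if there are unital positive linear maps $T_N\colon C(\Sigma)\to M(N,\C)$ such that
\begin{enumerate}
\item $\|T_N(fg)-T_Nf\,T_Ng\|\to0$, $\|T_Nf\|\to\|f\|_\infty$ and $\tr T_Nf\to\int f\,\dd\tau$, for all $f,g\in C(\Sigma)$;
\item the Hausdorff distance, in operator norm, between the Lipschitz ball of $D_N$ and $\{T_Nf: f\text{ real},\ \Lip f\le1\}$ tends to zero.
\end{enumerate}
\end{definition}

This is a measured form of convergence in the quantum Gromov-Hausdorff distance of \cite{Rieffel}, with $T_N$ providing the bridge.

\begin{definition}
A sequence of type $(0,3)$ converges to the sphere if it converges metrically to the unit sphere, with its geodesic distance and normalised area, and the following holds for each bounded interval $I$ whose endpoints are not eigenvalues of $d$. The spectral subspaces of $D_N$ and $d$ for $I$ have the same dimension for large $N$, and if $\phi$ is in the second, then the distance from $(1\otimes T_N)\phi$ to the first tends to zero. The norm on $\mathcal H$ is given here by $N^{-1}\Tr\zeta^*\zeta$.
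\end{definition}

\begin{definition}
A sequence $D_N$ is crumpled if, for any scale factors $\alpha_N>0$, a subsequence of $\alpha_ND_N$ can converge metrically to $(\Sigma,\tau)$ only when $\tau$ is a point mass.
\end{definition}

A random fuzzy space is said to have one of these properties if there are sets $\mathcal G'_N\subset\mathcal G$, with probability tending to one, such that every sequence $D_N\in\mathcal G'_N$ has the property.

\subsection{The two phases}

The action \eqref{action} is a polynomial on $\mathcal G$ that is invariant under the transformations of the fermion space, which act through $\SU(2)\times\U(N)$. When $H=0$ it is
\begin{equation}
\sum_i\tr\bigl(B_i^2-\tfrac43L_iB_i\bigr)+\tr(L^2)^2-(\tr L^2)^2,
\end{equation}
with $L^2=\sum L_i^2$ and $B_1=-i[L_2,L_3]$, and cyclically. This is the Yang-Mills-Chern-Simons action plus the variance of $L^2$. The variable $m$ is an independent Gaussian, so the partition function is defined as $Z=\int_{\mathcal T}e^{-\beta S}\dd\theta$. It will be compared with
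\begin{equation}
Z_c=\bigl(N^2/\beta\bigr)^\nu,\qquad Z_s=\bigl(Ne^{\beta/12}\beta^{-3/2}\bigr)^\nu .
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that the following hold for any sequence $\beta=\beta_N\ge1$.
\begin{enumerate}
\item If $\beta\ge\beta^*+C_0$, the random fuzzy space converges to the sphere.
\item If $\beta\le\beta^*-C_0$, the random fuzzy space is crumpled.
\item $\log Z=\log\max(Z_c,Z_s)+O(N^2)$, uniformly in $\beta$.
\end{enumerate}
\end{theorem}

If $\beta=b\log N$ then $\log Z/(N^2\log N)\to\max(2,1+b/12)$, so the transition is of first order. The normalisation of \cite{BG}, in which traces over $\mathcal H$ are not divided by the dimension, corresponds to $\beta=2N^2$. This is well inside the geometric phase.

\begin{theorem}\label{thm:spectral}
The ensemble with weight $e^{-S(D)}$ is crumpled in each of the following cases.
\begin{enumerate}
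\item The type has $p+q\ge2$ and $S(D)=\Tr V_N(D)$, where the $V_N$ are real monic polynomials of a fixed even degree, at least two, with bounded coefficients.
\item The type is $(0,3)$ and $S=F_N\circ\Phi$, where $\Phi(D)=\bigl(\tr(D/R_N)^j\bigr)_{j=1}^k$ for a fixed $k\ge2$ and some $R_N>0$. It is assumed that $\Phi(D)$ converges in probability to the vector $\Phi_0$ of moments of a probability measure with bounded, infinite support, and that $F_N$ has Lipschitz constant at most $e^{N^2}$ on a fixed neighbourhood of $\Phi_0$.
\end{enumerate}
\end{theorem}

The first case includes the models of \cite{BG} with more than one matrix, for any bounded sequence $g_2$, whether critical or not. The second includes any ensemble of this form whose density of states follows Weyl's law up to a cut-off.

\section{Almost round fuzzy spheres}\label{sec:stable}

Let $P$ be the projector onto a span of eigenvectors of $\theta$ for its $N+1$ largest eigenvalues. Define a number $r\ge0$ and a matrix $\xi$ by
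\begin{equation}\label{rxi}
\theta=r\bigl(NP-\tfrac12(N+1)\bigr)+\xi,\qquad\Tr P\xi=0 .
\end{equation}
Thus $\xi$ is orthogonal to $1$ and $P$. It records the deviations of the eigenvalues from the means of the two groups, and these means differ by $rN$. Example \ref{ex:sphere} has $r=1$ and $\xi=0$.

\begin{proposition}\label{prop:stable}
If $m\to1$, $r\to1$, $\|\xi\|\to0$ and $\|H\|\to0$, then $D_N$ converges to the sphere.
\end{proposition}

The proof occupies this section. Write
\begin{equation}
N\bigl(P-\tfrac12\bigr)=\tfrac12\,1\otimes\Omega+\sum_i\sigma_i\otimes X_i,\qquad x_i=2X_i/N,\qquad\delta=\|\Omega-1\| .
\end{equation}
The partial trace of \eqref{rxi} is
\begin{equation}\label{Omega}
r(\Omega-1)=2H-\Tr_2\xi,
\end{equation}
so $\delta\to0$. The equation $P^2=P$ is equivalent, as in \cite{SS}, to
\begin{equation}\label{relations}
\sum_ix_i^2=1-\Omega^2/N^2,\qquad[X_i,x_j]=\frac i2\sum_k\epsilon_{ijk}\{\Omega,x_k\}.
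\end{equation}
For a polynomial $f$, the matrix $f(x)$ is defined by symmetric ordering. A change of ordering alters it by $O(1/N)$. The Leibniz rule and \eqref{relations} give
\begin{equation}\label{leibniz}
\bigl\|[X_i,f(x)]-(\ell_if)(x)\bigr\|\to0 .
\end{equation}

\subsection{Coherent states}

In this subsection $P$ is any projector of rank $N+1$ with $\delta\le\frac12$. For a unit vector $z\in\C^2$, put $w=z^\perp$ and $n(z)=(z,\sigma z)\in S^2$. Let $\iota_z$ be the map $\psi\mapsto z\otimes\psi$, and denote the blocks of $P$ by $P_{zw}=\iota_z^*P\iota_w$, and so on. Define
\begin{equation}
h=N(1-P_{zz})\ge0,\qquad\text{so that}\qquad NP_{ww}=h+\Omega .
\end{equation}

\begin{lemma}\label{lem:gap}
The kernel of $h$ is spanned by a single unit vector $\psi$, and $h\ge1-\delta$ on its orthogonal complement. The space $\im P\cap(z\otimes\C^N)$ is spanned by $z\otimes\psi$. If $\chi\in\im P$ is orthogonal to $z\otimes\psi$, then
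\begin{equation}\label{coercive}
\|\chi\|^2\le\frac N{1-\delta}\,\|\iota_w^*\chi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $P\iota_w\iota_w^*P$ on the $(N+1)$-dimensional space $\im P$ has the same non-zero eigenvalues as the $N\times N$ matrix $P_{ww}\ge(1-\delta)/N$. So its kernel, which is $\im P\cap(z\otimes\C^N)$, has dimension one, and its other eigenvalues are at least $(1-\delta)/N$. The statement about $h$ follows because $P-P\iota_w\iota_w^*P=P\iota_z\iota_z^*P$ has the same non-zero eigenvalues as $P_{zz}$.
\end{proof}

The projector $\Pi=\psi\psi^*$ depends smoothly on $z$, and only through $n(z)$. Let $\dd z$ be the invariant probability measure on $S^3$ and define the completely positive map
\begin{equation}
Tf=N\int f(n(z))\,\Pi\;\dd z .
\end{equation}
It satisfies $\tr Tf=\int f$.

The complex vector field $\partial=\sum w_j\,\partial/\partial z_j$ is tangent to $S^3$ and divergence-free. It obeys $\partial z=w$, $\partial\overline w=-\overline z$ and $\partial\overline z=\partial w=0$. For a real function on $S^2$, $|\partial f|=|\overline\partial f|=|\nabla f|$. Applying $\overline\partial$ to $(1-P)\iota_z\Pi=0$ shows that the image of $\overline\partial\Pi$ lies in $\C\psi$. Hence $\overline\partial\Pi=\psi\psi'^*$ and $\partial\Pi=\psi'\psi^*$ for a vector $\psi'$, which is orthogonal to $\psi$ because $\Tr\Pi$ is constant. Applying $\partial$ to the same equation, and using \eqref{coercive}, gives
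\begin{equation}\label{chi}
\chi_0=w\otimes\psi+z\otimes\psi'\in\im P,\qquad\|\psi'\|^2\le\|\chi_0\|^2\le N/(1-\delta).
\end{equation}

\begin{lemma}\label{lem:frame}
$N\int(h+4)^{-2}\dd z\le\frac12$ and $\|T1-1\|\le C\delta$.
\end{lemma}

\begin{proof}
One has $\partial P_{zz}=P_{zw}$ and $\partial P_{wz}=P_{ww}-P_{zz}$. Also, $P^2=P$ gives $(1-P_{zz})P_{zw}=P_{zw}P_{ww}$ and $P_{wz}P_{zw}=P_{ww}-P_{ww}^2$. Putting $R=(1-P_{zz}+u)^{-1}$ for $u>0$, it follows that
\begin{align*}
\partial(P_{wz}R)&=\bigl(P_{ww}-P_{zz}+(P_{ww}-P_{ww}^2)(P_{ww}+u)^{-1}\bigr)R\\
&=1-u(1+u)(P_{ww}+u)^{-1}R .
\end{align*}
The integral of the left-hand side vanishes. With $t=Nu$ this is the identity
\begin{equation}\label{identity}
t(N+t)\int(h+\Omega+t)^{-1}(h+t)^{-1}\,\dd z=1 .
\end{equation}
The integrand equals $(h+t)^{-1}\bigl(1-\Omega(h+\Omega+t)^{-1}\bigr)(h+t)^{-1}$. For $t=4$ the middle factor has Hermitian part at least $\frac12$, which proves the first statement.

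The limit $t\to0$ of \eqref{identity} is $N\int(h+\Omega)^{-1}\Pi\,\dd z=1$. Since $h\Pi=0$,
\begin{equation*}
1-T1=N\int(h+\Omega)^{-1}(1-\Omega)\,\Pi\;\dd z .
\end{equation*}
Both $(h+\Omega)^{-2}$ and $\Pi$ are at most $C(h+4)^{-2}$, the former because $(h+\Omega)^{-1}(h+4)$ is bounded. The second statement now follows from the Cauchy-Schwarz inequality $\|\int AB\|^2\le\|\int AA^*\|\,\|\int B^*B\|$.
\end{proof}

The symbol of $a\in M(N,\C)$ is the function $\check a=(\psi,a\psi)$ on $S^2$.

\begin{lemma}\label{lem:symbol}
Suppose $a$ is Hermitian and $\|[NP,a]\|\le1$. Then $\Lip\check a\le(1-\delta)^{-1}$, $\|(a-\check a)\psi\|\le CN^{-1/2}$, and
\begin{equation}\label{product}
\|a\,Tf-T(\check af)\|\le CN^{-1/4}\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho=(a-\check a)\psi$, which is orthogonal to $\psi$. Then
\begin{equation*}
(\varrho,h\varrho)=N\|(1-P)(z\otimes a\psi)\|^2=N\|(1-P)[a,P](z\otimes\psi)\|^2\le1/N,
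\end{equation*}
so $\|\varrho\|^2\le1/N(1-\delta)$ by lemma \ref{lem:gap}. The Lipschitz bound follows from $\overline\partial\check a=(\psi',\varrho)$ and \eqref{chi}. Since $(\varrho,(h+4)\varrho)\le9/N$,
\begin{equation*}
\varrho\varrho^*\le9N^{-1}(h+4)^{-1}\le9N^{-1/2}(h+4)^{-2}+9N^{-3/2}.
\end{equation*}
Lemma \ref{lem:frame} gives $N\int\varrho\varrho^*\dd z\le CN^{-1/2}$. The operator in \eqref{product} is $N\int f\varrho\psi^*\dd z$, so the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{The metric}

Now let $\delta\to0$, and define $T_Nf=(T1)^{-1/2}(Tf)(T1)^{-1/2}$. This is unital and differs from $Tf$ by at most $C\delta\|f\|_\infty$.

The commutators $[NP,x_i]$ are bounded, by \eqref{relations}. The equation $P(z\otimes\psi)=z\otimes\psi$ implies $\check x_i=(1-\check\Omega/N)\,n_i$. Applying lemma \ref{lem:symbol} repeatedly gives, for each polynomial $f$,
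\begin{equation}\label{poly}
\|T_Nf-f(x)\|\to0,\qquad(\psi,f(x)\psi)\to f(n).
\end{equation}
Polynomials are dense in $C(S^2)$, so the first condition of definition \ref{def:metric} follows.

Suppose $a$ is Hermitian with $\|[NP,a]\|\le1$, and subtract a scalar so that $\check a$ vanishes somewhere. Then $\|\check a\|_\infty\le C$. Equation \eqref{product} with $f=1$ shows that $\|a\|\le C$ and that $a$ is within $C(\delta+N^{-1/4})$ of $T_N((1-\delta)\check a)$, the image of a function with Lipschitz constant at most one.

Conversely, let $f$ be a real polynomial. By \eqref{leibniz} and \eqref{poly},
\begin{equation*}
[NP,f(x)]=(1\otimes T_N)\Bigl(\sum_i\sigma_i\ell_if\Bigr)+o(1),
\end{equation*}
which has norm at most $\Lip f+o(1)$. The Lipschitz ball of $S^2$ is compact modulo constants, and the polynomials with $\Lip f<1$ are dense in it. This proves the second condition of definition \ref{def:metric} for the seminorm $\|[NP,a]\|$.

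Finally $[D,a]=r[NP,a]+[\xi,a]$. The bound on $\|a\|$ just proved gives $\|[\xi,a]\|\le C\|\xi\|\,\|[NP,a]\|$. So the ratio of the two seminorms tends to one uniformly, and $D_N$ converges metrically.

\subsection{The spectrum}

Put $P'=JPJ^{-1}$. The Dirac operator is $D=m-r+rD_P+\xi+J\xi J^{-1}$, where
\begin{equation}
D_P=N(P+P'-1)=\tfrac12\{\Omega,\cdot\,\}+\sum_i\sigma_i\otimes[X_i,\cdot\,].
\end{equation}
For the exact fuzzy sphere this is the Ginsparg-Wilson form of the Dirac operator \cite{BI}. By \eqref{leibniz}, each polynomial spinor $\phi$ satisfies
\begin{equation}\label{quasimode}
\|D\phi(x)-(d\phi)(x)\|\to0 .
\end{equation}
The main point is to show that there are no other modes of bounded energy.

\begin{lemma}\label{lem:compact}
Suppose that $\zeta=\zeta_N\in\mathcal H$ and $D_P\zeta$ are bounded, and that $\langle\phi(x),\zeta\rangle\to0$ for every polynomial spinor $\phi$. Then $\zeta\to0$.
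\end{lemma}

\begin{proof}
Regard elements of $\mathcal H$ as linear maps $\C^N\to\C^2\otimes\C^N$. Lemma \ref{lem:frame} gives $\int\|\eta\psi\|^2\dd z=(1+O(\delta))\|\eta\|^2$ for all $\eta\in\mathcal H$.

For any $u\in\C^N$ the element $z\otimes\psi u^*$ is fixed by $P$, so its image $w\otimes u\psi^*$ under $J$ is fixed by $P'$. Taking inner products with $\zeta$ shows that $\iota_w^*(P'\zeta)\psi=\iota_w^*\zeta\psi$. Hence
\begin{equation*}
\iota_w^*(D_P\zeta)\psi=N\,\iota_w^*P\zeta\psi .
\end{equation*}
Write $P\zeta\psi=F\,z\otimes\psi+\chi$, with $F=(z\otimes\psi,\zeta\psi)=\Tr(\iota_z^*\zeta\Pi)$. Then \eqref{coercive} gives
\begin{equation}\label{chibound}
\|\chi\|^2\le2N^{-1}\|(D_P\zeta)\psi\|^2 .
\end{equation}
According to \eqref{chi}, $\overline\partial F=(\chi_0,\zeta\psi)=(\chi_0,\chi)$, and so $|\overline\partial F|\le2\|(D_P\zeta)\psi\|$. Thus $F$ and $\overline\partial F$ are bounded in $L^2$. The function $F$ obeys $F(e^{i\alpha}z)=e^{-i\alpha}F(z)$, so it is a section of a fixed line bundle on $S^2$, on which $\overline\partial$ is elliptic. The sequence $F$ is therefore precompact in $L^2$.

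The functions $(z,v)f(n)$, with $v\in\C^2$ and $f$ a polynomial, span a dense space of sections. The inner product of such a function with $F$ is exactly $\langle(1\otimes T)\phi,\zeta\rangle$, for $\phi=\frac12f(n)(1+\sigma\cdot n)v$. This tends to zero. Hence $F\to0$ in $L^2$, and \eqref{chibound} gives $P\zeta\to0$.

The sequence $J\zeta$ satisfies the same hypotheses, so $P'\zeta\to0$ also. Therefore $\zeta=P\zeta+P'\zeta-D_P\zeta/N\to0$.
\end{proof}

Take an orthonormal basis of eigenspinors $\phi_j$ of $d$. The vectors $\phi_j(x)$ are asymptotically orthonormal by \eqref{poly}, and are approximate eigenvectors of $D$ by \eqref{quasimode}. Those with eigenvalue in $I$ are therefore asymptotically in the spectral subspace of $D$ for $I$, and the others are asymptotically orthogonal to it. If this subspace had a larger dimension along a subsequence, it would contain unit vectors orthogonal to the first group. These would contradict lemma \ref{lem:compact}. This completes the proof of proposition \ref{prop:stable}.

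The same estimates give the bulk of the spectrum. Since $D/N$ is close in norm to $\frac12\sum\sigma_i\otimes[x_i,\cdot\,]$, its moments converge to those of $\pm\frac12|n-n'|$ for two independent uniform points of $S^2$. This is the two-dimensional Weyl density $|\lambda|\,\dd\lambda$ on $[-1,1]$.

\section{The measure}\label{sec:measure}

Let $\lambda=(\lambda^+,\lambda^-)$ be the decreasing list of eigenvalues of $\theta$, divided into the first $N+1$ and the last $N-1$. Let $\mu$ be the decreasing list of eigenvalues of $2H$. The quantities $S$, $r$, $\|\xi\|$ and $\|H\|$ depend only on $(\lambda,\mu)$. Define the cone $\mathcal C$ by
\begin{equation}
\|\xi\|<r/8,\qquad\|H\|<r/8 .
\end{equation}

Let $\mathcal W$ be the space of triples $(A_+,A_-,H)$ of Hermitian matrices, of sizes $N+1$, $N-1$ and $N$, that satisfy $\Tr A_++\Tr A_-=\Tr H=0$ and $y'=0$, where
\begin{equation}
y'_i=\Tr A_+\Lambda_i^{(N+1)}+\Tr A_-\Lambda_i^{(N-1)}-2\Tr H\Lambda_i^{(N)} .
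\end{equation}
It has dimension $3\nu$, and is given the norm $(|A_+\oplus A_-|^2+|H|^2)^{1/2}$. On $\mathcal W$, the symbols $\lambda^\pm$ and $\mu$ denote the eigenvalues of $A_\pm$ and $2H$. The subset on which $\min\lambda^+\ge\max\lambda^-$ is denoted $\mathcal W_+$.

\begin{proposition}\label{prop:measure}
There are constants $\gamma_N$ with $\log\gamma_N=O(N^2)$ such that, for every measurable $F\ge0$,
\begin{equation}\label{measure}
\int_{\mathcal T}F(\lambda,\mu)\,\dd\theta\le\gamma_N\int_{\mathcal W_+}F(\lambda,\mu)\prod_{a,b}(\lambda^+_a-\lambda^-_b)\;\dd A_+\dd A_-\dd H .
\end{equation}
Equality holds if $F$ vanishes outside $\mathcal C$.
\end{proposition}

Until the end of the proof, $\theta$ is allowed to be any traceless Hermitian matrix, so that $y_i=\Tr L_i$ need not vanish.

\subsection{The open orbit}

Consider the Grassmannian of subspaces $E\subset\C^2\otimes\C^N$ of dimension $N+1$. Let $O$ be the open set on which $E\cap(z\otimes\C^N)$ has dimension one for every $z\ne0$. This says that the pencil of maps $\C^N\to(\C^2\otimes\C^N)/E$ induced by $\iota_z$ is surjective for all $z\ne0$. By Kronecker's classification \cite[ch.~XII]{Gantmacher}, there is exactly one such pencil of $(N-1)\times N$ matrices up to equivalence, and its only automorphisms are scalars. So $O$ is a single orbit of $\GL(N,\C)$, with the scalars as stabiliser. A base point is
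\begin{equation}
E_0=\Sym^N\C^2\subset\C^2\otimes\Sym^{N-1}\C^2 .
\end{equation}
The diagonal action of $\SU(2)$ preserves $E_0$, and is irreducible on $E_0$ and on the quotient.

\begin{lemma}\label{lem:cone}
If $\theta$ has $(\lambda,\mu)\in\mathcal C$ then $\im P\in O$. Every point of $\mathcal C$ arises from some $\theta$.
\end{lemma}

\begin{proof}
In $\mathcal C$, equation \eqref{Omega} gives $\delta<\frac12$, so the first statement follows from lemma \ref{lem:gap}.

For the second, drop the ordering within $\lambda^+$ and within $\lambda^-$. The pairs $(\lambda,H)$ satisfying the inequalities of $\mathcal C$ then form a convex open set. The map
$$(U,\lambda)\mapsto\bigl(\lambda,\tfrac12\Tr_2U\lambda U^*\bigr),\qquad U\in\U(2N),$$
is proper, and it is a submersion over this set. Indeed, a traceless Hermitian $a$ orthogonal to all the variations of $H$ due to $U$ has $[1\otimes a,\theta]=0$. Then $e^{ita}$ stabilises $\im P\in O$, so $a=0$. The image is therefore open and closed in the convex set, and it contains example \ref{ex:sphere}.
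\end{proof}

\subsection{Multiplicities}

Denote by $V_\lambda$ the irreducible representation of a unitary group with highest weight $\lambda$. The group $\SU(2)$ acts in $V_{\lambda^\pm}$ and $V_\mu$ through its irreducible representations of dimensions $N\pm1$ and $N$.

\begin{lemma}\label{lem:mult}
Let $\lambda$ and $\mu$ be dominant integral weights of $\U(2N)$ and $\U(N)$, each with sum zero. As a representation of $\SU(2)$, the multiplicity space of $V_\mu$ in $V_\lambda$ is contained in
\begin{equation}\label{triple}
V_{\lambda^+}\otimes V_{\lambda^-}\otimes V_\mu^* .
\end{equation}
It is the whole of \eqref{triple} if $\lambda$ and $\mu$ are regular and $(\lambda,\mu)\in\mathcal C$.
\end{lemma}

\begin{proof}
By the Borel-Weil theorem, $V_\lambda^*$ is the space of holomorphic sections of the bundle on the Grassmannian whose fibre at $E$ is dual to
$$V_{\lambda^+}(E)\otimes V_{\lambda^-}\bigl((\C^2\otimes\C^N)/E\bigr).$$
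Restriction to $O$ is injective. The algebraic sections over $O$ are the regular functions on $\GL(N,\C)$, invariant under scalars, with values in the fibre at $E_0$. By the Peter-Weyl theorem they form the space
\begin{equation*}
\bigoplus_\mu V_\mu^*\otimes\bigl(V_\mu\otimes V_{\lambda^+}^*\otimes V_{\lambda^-}^*\bigr).
\end{equation*}
The group $\GL(N,\C)$ acts on the first factor. An element $u\in\SU(2)$ moves $E_0$ in the same way as $\Sym^{N-1}u^{-1}$ does, so it acts diagonally on the bracket. This proves the inclusion.

For equality, every section over $O$ of type $V_\mu^*$ must extend. Let $Y$ be the product of the coadjoint orbits through $\lambda$ and $-\mu$, and let $Y_O$ be the inverse image of $O$ under $\theta\mapsto\im P$. The sections in question correspond to $\GL(N,\C)$-invariant sections over $Y_O$ of the positive Borel-Weil line bundle on $Y$. The following theorem applies \cite{GS,Sjamaar}: an invariant holomorphic section over the semistable set extends to $Y$. Here a point is semistable if the closure of its complex orbit meets the zero set of the moment map.

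This zero set consists of the $\theta$ with spectrum $\lambda$ for which $\Tr_2\theta$ has spectrum $\mu$. By lemma \ref{lem:cone} it is non-empty and lies in $Y_O$. The complement of $Y_O$ is closed and invariant, so the semistable set is a non-empty open subset of $Y_O$. Hence the sections extend.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:measure}]
The following limit theorem is used \cite{Heckman,CS}. Let $G'\to G$ be a homomorphism of compact connected Lie groups, and let $\lambda_t$ be dominant weights of $G$ with $\lambda_t/t\to\lambda$. Choose a highest weight of $G'$ with probability proportional to the dimension of its isotypic component in $V_{\lambda_t}$. Then this weight, divided by $t$, converges in law to the dominant representative of the projection of a uniform point of the coadjoint orbit through $\lambda$.

Apply this to $V_{t\lambda}$ with $G'=\SU(2)\times\U(N)$, and to \eqref{triple} with $G'=\SU(2)$. For $\lambda$ regular, Weyl's formula gives $\dim V_{t\lambda}\sim\Delta(t\lambda)$, where $\Delta(\lambda)=\prod_{a<b}(\lambda_a-\lambda_b)/(b-a)$. The sum over $\mu$ becomes a Riemann sum. Lemma \ref{lem:mult} then shows that the law of $(\mu,|y|)$, for $\theta$ uniform on the orbit of $\lambda$, is at most
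\begin{equation}\label{law}
\frac{\Delta(\lambda^+)\Delta(\lambda^-)\Delta(\mu)^2}{\Delta(\lambda)}\;\dd\mu_1\cdots\dd\mu_{N-1}\times\text{law of }|y'|,
\end{equation}
with equality over $\mathcal C$. In the last factor $A_+$, $A_-$ and $2H$ are independent and uniform on the orbits of $\lambda^+$, $\lambda^-$ and $\mu$. This holds for integral $\lambda$, and so for all regular $\lambda$ by scaling and continuity.

Put $G_n=\prod_{j<n}j!$. For the Euclidean measure defined by $\Tr A^2$ on $n\times n$ matrices, the density of eigenvalues is $e^{O(n^2)}G_n\Delta^2$. Also
$$G_{2N}\Delta(\lambda)=G_{N+1}G_{N-1}\Delta(\lambda^+)\Delta(\lambda^-)\prod(\lambda_a^+-\lambda_b^-).$$
Multiplying \eqref{law} by the density of $\lambda$ therefore gives the measure
$$e^{O(N^2)}G_N^{-1}\prod(\lambda_a^+-\lambda_b^-)\,\dd A_+\dd A_-\dd H,$$
in which the prefactor depends only on $N$.

Integrate against a continuous $F$ of compact support over $|y|\le\epsilon$ and $|y'|\le\epsilon$ respectively, divide by $\epsilon^3$, and let $\epsilon\to0$. Both $y$ and $y'$ are surjective linear maps to $\R^3$, with Jacobians bounded above and below by powers of $N$. So the limit is \eqref{measure}, and it extends to measurable $F$.

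It remains to normalise the measures. The unit balls of $\mathcal T$ and $\mathcal W$ have Euclidean volumes $e^{O(N^2)}N^{-2N^2}$ and $e^{O(N^2)}N^{-3N^2/2}$, while $G_N=e^{O(N^2)}N^{N^2/2}$. The powers of $N$ cancel, and $\log\gamma_N=O(N^2)$.
\end{proof}

\section{Crumpled spaces}\label{sec:crumpled}

Two standard estimates are used from now on. First, the set of $K$ with all $\|K_i\|\le1$ has volume at least $C^{-N^2}$. This follows from the bound on the norm of a Gaussian Hermitian matrix \cite{AGZ}. Second, for $\epsilon\le1$ the projectors of rank $j$ in $\C^n$ have an $\epsilon$-net in operator norm with at most $(C/\epsilon)^{2j(n-j)}$ elements. This is because they have the form $e^Ae_0e^{-A}$, with $A$ anti-Hermitian, off-diagonal and of norm at most $\pi/2$.

\begin{lemma}\label{lem:crumple}
Let $g\ge2$ in \eqref{general}. Suppose that on an event whose probability tends to one, $|K|\le R_N$ and the law of $K$ is at most $C^{N^2}$ times the uniform probability measure on this ball. Then the random fuzzy space is crumpled.
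\end{lemma}

\begin{proof}
Rescale so that $R_N=1$. For $0<\eta<\epsilon<1$, let $B(\epsilon,\eta)$ be the set of $K$ in the unit ball for which there is a Hermitian $a$ with
\begin{equation*}
\|a\|\le1,\qquad|a-\tr a|^2\ge\epsilon,\qquad|[K,a]|\le\eta .
\end{equation*}
Let $e_t$ be the spectral projector of $a$ for $(t,\infty)$. Computing in an eigenbasis of $a$,
\begin{gather*}
\int_{-1}^1|[K,e_t]|^2\dd t\le|K|\,|[K,a]|\le\eta,\\
\int_{-1}^1\tr e_t\,(1-\tr e_t)\,\dd t\ge\tfrac12|a-\tr a|^2\ge\tfrac12\epsilon .
\end{gather*}
The second integrand is at most $\frac14$, so it is at least $\epsilon/8$ on a set of measure at least $\epsilon$. Hence there is a projector $e$ of rank $j$, with $j(N-j)\ge\epsilon N^2/8$, such that $|[K,e]|\le\delta=(\eta/\epsilon)^{1/2}$.

Replace $e$ by the nearest element of a $\delta$-net. The off-diagonal blocks of $K$ then have norm at most $3\delta$, and they range over a space of dimension $2gj(N-j)$. Summing over the net and over $j$, the volume of $B(\epsilon,\eta)$ is at most
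\begin{equation*}
\sum_jC^{N^2}\delta^{2(g-1)j(N-j)}\le C^{N^2}\delta^{\epsilon N^2/4}.
\end{equation*}
So for each $\epsilon$ there is an $\eta(\epsilon)$ for which the probability of this set tends to zero. A diagonal argument gives sets $\mathcal G_N'$ on which $|K|\le1$ and which, for each $\epsilon=\frac12,\frac13,\ldots$, eventually avoid $B(\epsilon,\eta(\epsilon))$.

Take $D_N\in\mathcal G_N'$ and suppose that a subsequence of $\alpha_ND_N$ converges metrically to $(\Sigma,\tau)$, with $\tau$ not a point mass. There is a Lipschitz function on $\Sigma$ with non-zero variance. It gives bounded Hermitian matrices $a_N$, with variance bounded below, such that $\alpha_N|[K,a_N]|\le1$. Therefore $\alpha_N$ is bounded.

The matrix $\sum K_i^2$ has at least $N/2$ orthonormal eigenvectors with eigenvalue at most $2$. The corresponding rank-one projectors $e$ satisfy $\|[\alpha_ND_N,e]\|\le C$, and they are at mutual distance one modulo scalars. So the Lipschitz balls are not uniformly totally bounded modulo scalars. This contradicts definition \ref{def:metric} and the Arzel\`a-Ascoli theorem.
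\end{proof}

\subsection{Spectral actions}

In the first case of theorem \ref{thm:spectral}, $S\le CN^2$ on the set $\|D\|\le1$, so the partition function is at least $C^{-N^2}$. Also $S\ge N^2(\frac12|D|^2-C)$ everywhere. The probability density is therefore at most $C^{N^2}e^{-N^2|D|^2/2}$. A ball of sufficiently large fixed radius has probability tending to one, and lemma \ref{lem:crumple} applies.

The second case depends on the existence of Dirac operators with no geometric content that imitate any density of states.

\begin{example}
For a Hermitian matrix $Y$, put
$$D_Y=\tfrac12\{Y,\cdot\,\}+\tfrac12\sigma_3\otimes[Y,\cdot\,].$$
This is left multiplication by $Y$ where $\sigma_3=1$ and right multiplication where $\sigma_3=-1$. Hence $\tr D_Y^j=\tr Y^j$ for all $j$.
\end{example}

Rescale so that $R_N=1$. Choose uniformly bounded $Y=Y_N$ whose eigenvalue distributions converge to the measure in the theorem, and put $Y_t=Y+\sum_{i=1}^kt_iY^{i-1}$. The derivative of $t\mapsto\Phi(D_{Y_t})$ at $t=0$ has entries $j\tr Y^{i+j-2}$. It converges to an invertible matrix, because the measure has infinite support.

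For $D'\in\mathcal G$ with $\|D'\|\le c$, the maps $t\mapsto\Phi(D_{Y_t}+D')$ have uniformly bounded second derivatives on $[-1,1]^k$. They are $C^1$-close to the unperturbed map if $c$ is small. By the inverse function theorem, there is a fixed closed ball $B$ centred at $\Phi_0$ that lies in the image of $[-\frac12,\frac12]^k$ under each of them. Take $B$ inside the neighbourhood on which $F_N$ is Lipschitz, and let $\Phi_1$ minimise $F_N$ on $B$.

For each such $D'$, the set of $t\in[-1,1]^k$ whose image is within $e^{-N^2}$ of $\Phi_1$ has measure at least $ce^{-kN^2}$. Integrating over $D'$, and using translation invariance, shows that $\{D:|\Phi(D)-\Phi_1|\le e^{-N^2}\}$ has volume at least $C^{-N^2}$. On this set $S\le F_N(\Phi_1)+1$. The probability density is therefore at most $C^{N^2}$ on $\Phi^{-1}(B)$. This event has probability tending to one, and $|D|\le C$ on it. Lemma \ref{lem:crumple} completes the proof of theorem \ref{thm:spectral}.

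\section{The phase transition}\label{sec:transition}

Put $s=\tr\theta^2$. The quartic part of the action \eqref{action} is
\begin{equation}
Q=|\theta^2-s|^2+s|H|^2 .
\end{equation}
Since $\tr\theta^3=\tr\theta(\theta^2-s)$, the Cauchy-Schwarz inequality gives $S\ge\frac12Q-s$. Define the region
\begin{equation}
\mathcal R=\bigl\{\tfrac12\le r\le2,\quad|\xi|\le1,\quad|H|\le1\bigr\}.
\end{equation}

\subsection{The energy}

The fuzzy sphere is selected because the number of positive eigenvalues of a matrix is an integer.

\begin{lemma}\label{lem:energy}
If $s>4N^2$ then $S\ge\frac12Q$. If $\theta\notin\mathcal R$ then $S\ge-N^2/24$.
\end{lemma}

\begin{proof}
Suppose $S<0$. Put
$$b=-\tr\theta^3/s,\qquad\rho=(s+b^2/4)^{1/2},\qquad\vartheta=\theta+b/2,\qquad u=|\vartheta^2-\rho^2|^2 .$$
Then $\tr\vartheta=b/2$, $\tr\vartheta(\vartheta^2-\rho^2)=0$, and
\begin{equation}\label{pearson}
S=s\bigl(b^2-\tfrac43b\bigr)+u+s|H|^2 .
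\end{equation}
Hence $0<b<\frac43$, $u<\frac43b\rho^2$ and $u+s|H|^2\le\frac49s$.

Let $N+k$ be the number of non-negative eigenvalues of $\vartheta$. With $\sgn0=1$, every real $t$ satisfies $|\sgn t-t+\frac12t(t^2-1)|\le(t^2-1)^2$. Applying this to $\vartheta/\rho$ and taking the trace gives
\begin{equation}\label{index}
\Bigl|\frac kN-\frac b{2\rho}\Bigr|\le\frac u{\rho^4}.
\end{equation}
If $k\le0$ then $u\ge\frac12b\rho^3$, so $\rho<\frac83$. If $k\ge1$ then $|2k\rho/N-b|\le1/\rho$, so $\rho\le N$. Thus $S\ge0$ whenever $s>N^2$. The first statement follows because $S(\theta)-\frac12Q(\theta)=8S(\theta/2)$.

Now suppose $S<-N^2/24$. Then $\rho\ge cN$ by \eqref{pearson}, so $k\ge1$ and $2k\rho=Nb+O(1)$. Therefore
\begin{equation*}
S\ge-\frac{N^2}{4k^2}\,b^3\bigl(\tfrac43-b\bigr)-CN .
\end{equation*}
The function $b^3(\frac43-b)$ is at most $\frac13$, and is less than $0.16$ for $b\le\frac35$. This forces $k=1$ and $b>\frac35$. So $\sgn\vartheta=2P-1$, and
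$$|\vartheta-\rho(2P-1)|^2\le u/\rho^2\le\tfrac49 .$$
It follows that $|\xi|\le\frac23$ and $rN=2\rho+O(1)=Nb+O(1)$. Also $|H|\le\frac23$. Hence $\theta\in\mathcal R$.
\end{proof}

\subsection{The entropy}

Put $R_0=(N^2/\beta)^{1/4}$, so that the ball $|\theta|\le R_0$ has volume $Z_c$.

\begin{lemma}\label{lem:shell}
For $\kappa\ge1$ and $R=\kappa R_0$,
\begin{equation}
\int_{R/2<|\theta|\le R}e^{-\beta Q/2}\,\dd\theta\le C^{N^2}Z_c\,\kappa^{-2\nu+CN}.
\end{equation}
\end{lemma}

\begin{proof}
The main step is to show that the set $\{\frac12<|\theta|\le1,\ Q\le\epsilon^2\}$ has volume at most $C^{N^2}\epsilon^n$, with $n=3\nu-CN$. This is trivial for $\epsilon\ge1$.

For $\epsilon<1$ use proposition \ref{prop:measure}. The product in \eqref{measure} is at most $C^{N^2}$, by the inequality of arithmetic and geometric means. On the set in question $|H|\le2\epsilon$ and $|\theta-\sqrt s\sgn\theta|\le2\epsilon$. As $\theta$ is traceless, $|\tr\sgn\theta|\le4\epsilon$. So $A_+\oplus A_-$ is within $2\epsilon$ of
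$$\sqrt s\,\bigl((1-2e_+)\oplus(2e_--1)\bigr),$$
for projectors $e_\pm$ of rank at most $4N\epsilon+1$. Taking $\epsilon$-nets for $e_\pm$ and $\sqrt s$, the relevant part of $\mathcal W$ is covered by
$$N^2(C/\epsilon)^{CN^2\epsilon+CN}\le C^{N^2}\epsilon^{-CN}$$
balls of radius $C\epsilon$. Each meets $\mathcal W$ in volume at most $(C\epsilon)^{3\nu}$, which proves the claim.

Now scale $\theta$ by $R$ and use $\beta R^4=N^2\kappa^4$. The integral is at most
\begin{equation*}
R^{4\nu}C^{N^2}\,\Gamma(1+n/2)\,(N^2\kappa^4/2)^{-n/2}\le C^{N^2}Z_c\,\kappa^{4\nu-2n}.\qedhere
\end{equation*}
\end{proof}

\subsection{Fluctuations of the sphere}

\begin{lemma}\label{lem:fluct}
For all $\beta\ge1$, $\int_{\mathcal R}e^{-\beta S}\dd\theta\le C^{N^2}Z_s$. If $\beta$ exceeds a sufficiently large constant, this integral is also at least $C^{-N^2}Z_s$. In that case, conditional on $\mathcal R$,
\begin{equation}\label{small}
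|r-1|+\|\xi\|+\|H\|\le C\beta^{-1/2}
\end{equation}
with probability at least $1-e^{-N}$.
\end{lemma}

\begin{proof}
Transfer the integral to $\mathcal W$ by proposition \ref{prop:measure}. Write $A_+\oplus A_-=r\theta_0+\xi$, where $\theta_0$ is $\frac12(N-1)$ on the first block and $-\frac12(N+1)$ on the second, and both blocks of $\xi$ are traceless. The condition $y'=0$ does not involve $r$. So $\mathcal W=\R\oplus\mathcal W_0$, with $(\xi,H)\in\mathcal W_0$.

In $\mathcal R$ one has $\|\xi\|\le\sqrt{2N}$. Expanding the logarithm of the product in \eqref{measure}, the terms linear in $\xi$ cancel and the remainder is $O(|\xi|^2)$. The product is therefore $(rN)^\nu e^{O(1)}$.

Put $q=4|\xi|^2+|H|^2$. Using $\theta_0^2+\theta_0=\nu/4$ and $\tr\xi f(\theta_0)=0$, a calculation gives
\begin{equation}\label{expand}
S=-\frac\nu{12}+\frac\nu4(r-1)^2\bigl(r^2+\tfrac23r+\tfrac13\bigr)+\frac\nu4r^2q+\mathcal E,
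\end{equation}
where
\begin{equation*}
\mathcal E=(4r-6r^2)\tr\theta_0\xi^2+4r\tr\theta_0\xi^3+\tfrac43\tr\xi^3+\tr\xi^4-|\xi|^4+|\xi|^2|H|^2 .
\end{equation*}
In $\mathcal R$ this satisfies
\begin{equation}\label{error}
|\mathcal E|\le CNq\,(1+\|\xi\|)\le CN^{3/2}q .
\end{equation}
Hence $S+\nu/12\ge cN^2\bigl((r-1)^2+q\bigr)$. A Gaussian integral in $3\nu$ dimensions now gives the upper bound $C^{N^2}Z_s$. It also shows that the part of $\mathcal R$ where $(r-1)^2+q>C_1/\beta$ contributes at most $e^{-cC_1N^2}C^{N^2}Z_s$, for any $C_1$.

For fixed $r\in[\frac12,2]$, let $\mathbb P_r$ be the Gaussian probability measure on $\mathcal W_0$ proportional to $e^{-\beta\nu r^2q/4}$, and put $\Xi=\|\xi\|+\|H\|$. This measure is the law of an orthogonal projection of three independent Gaussian Hermitian matrices, each with expected norm $O(\beta^{-1/2})$. By Jensen's inequality the mean of $\Xi$ is $O(\beta^{-1/2})$ also. Since $\Xi\le C\sqrt{Nq}$, Gaussian concentration \cite{AGZ} gives
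\begin{equation}\label{tail}
\mathbb P_r\bigl(\Xi>t\beta^{-1/2}\bigr)\le e^{-cNt^2}\qquad(t\ge C_2).
\end{equation}

For large $\beta$, the set $\Xi\le C_2\beta^{-1/2}$ lies in $\mathcal R\cap\mathcal C$, where \eqref{measure} is an equality. It has $\mathbb P_r$-measure at least $\frac12$, and $\beta|\mathcal E|\le CN$ on it by \eqref{error}. Integrating over $|r-1|\le1/(N\sqrt\beta)$ gives the lower bound $C^{-N^2}Z_s$.

Consequently $C_1$ can be fixed so that $(r-1)^2+q\le C_1/\beta$ with conditional probability at least $1-e^{-N^2}$. On this set \eqref{error} gives $\beta|\mathcal E|\le CN(1+\Xi)$. For each $r$, compare the contribution of the part of this set where $\Xi>t\beta^{-1/2}$ with the contribution of $\Xi\le C_2\beta^{-1/2}$. Use the inequality \eqref{measure} for the first and the equality for the second. The factors depending only on $r$ cancel, and the ratio is at most
\begin{equation*}
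e^{CN}\int_{\Xi>t\beta^{-1/2}}e^{CN\Xi}\,\dd\mathbb P_r\le e^{CN}\sum_{j\ge1}e^{CN(j+1)t-cNj^2t^2},
\end{equation*}
by \eqref{tail}. This is less than $e^{-2N}$ for a sufficiently large constant $t$, proving \eqref{small}.
\end{proof}

\subsection{Comparison of the phases}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\mathcal A$ be the set where $s\le N^2/200$ or $s>4N^2$, and let $\mathcal B$ be the complement of $\mathcal A\cup\mathcal R$. A contribution to $Z$ will be called negligible if it is at most $e^{-cN^2\log N}\max(Z_c,Z_s)$.

\emph{Lower bounds.} For $\beta\le N^2$ one has $\beta S\le CN^2$ on the set $\|\theta\|\le R_0$, and so $Z\ge C^{-N^2}Z_c$. Together with lemma \ref{lem:fluct}, this gives $Z\ge C^{-N^2}\max(Z_c,Z_s)$ for all $\beta\ge1$.

\emph{The region $\mathcal B$.} Here $|\theta|$ is comparable to $N$ and $S\ge\frac12Q-4N^2$. Lemma \ref{lem:shell} with $\beta=1$ gives $\int_{\mathcal B}e^{-S}\le C^{N^2}N^\nu$. By lemma \ref{lem:energy},
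\begin{equation*}
\int_{\mathcal B}e^{-\beta S}\dd\theta\le C^{N^2}N^\nu e^{\beta N^2/24}.
\end{equation*}
This is negligible, by comparison with $Z_c$ if $\beta\le18\log N$ and with $Z_s$ otherwise.

\emph{The region $\mathcal A$.} Here $S\ge\frac12Q-s$ on the inner part and $S\ge\frac12Q$ on the outer part. Summing lemma \ref{lem:shell} over dyadic shells bounds the contribution by $e^{\beta N^2/200}C^{N^2}Z_c$. This is negligible if $\beta>24\log N$.

If $\beta\le24\log N$, write $|\theta|=\kappa R_0$. For $\kappa\ge1$ and $s\le N^2/200$,
\begin{equation*}
\beta s\le N^2(1+\log\kappa),
\end{equation*}
because the difference of the two sides is convex in $\kappa$ and the inequality holds at both ends of the range. Lemma \ref{lem:shell} now gives, for $\kappa\ge1$,
\begin{equation}\label{Atail}
\int_{\mathcal A\cap\{|\theta|>\kappa R_0\}}e^{-\beta S}\dd\theta\le C^{N^2}Z_c\,\kappa^{-N^2/2}.
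\end{equation}
On the ball $|\theta|\le\kappa R_0$, for a fixed $\kappa$, the integrand is at most $e^{\beta s}\le e^{N^2}$. So $\mathcal A$ contributes at most $C^{N^2}Z_c$. With the upper bound of lemma \ref{lem:fluct}, this proves the third statement of the theorem, and in particular that $Z$ is finite.

\emph{The critical point.} The ratio of the two contributions is given by
\begin{equation}
\frac1\nu\log\frac{Z_s}{Z_c}=\frac\beta{12}-\frac12\log\beta-\log N .
\end{equation}
This is convex in $\beta$, increasing for $\beta>6$, and tends to $-\infty$ at $\beta=1$. At $\beta=\beta^*\pm C_0$ it equals $\pm C_0/12-\frac12\log12+o(1)$. Choose $C_0$ large compared with the constants above.

If $\beta\ge\beta^*+C_0$, the region $\mathcal R$ has probability tending to one. Then so does \eqref{small}, and $m\to1$ in probability. Proposition \ref{prop:stable} proves the first statement.

If $\beta\le\beta^*-C_0$, the probabilities of $\mathcal R$ and $\mathcal B$ tend to zero. By \eqref{Atail}, there is a fixed $\kappa$ for which $|\theta|\le\kappa R_0$ with probability tending to one. On this ball the probability density is at most $C^{N^2}/Z_c$. Lemma \ref{lem:crumple} proves the second statement.
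\end{proof}

\paragraph{The even fuzzy sphere.}
The version of the fuzzy sphere in \cite{Barrett} that has a chirality operator and KO-dimension 2 is of type $(1,3)$. It also arises from an ensemble. A Dirac operator of this type splits into a part commuting with the Hermitian gamma matrix $\gamma^0$ and a part $D'$ anticommuting with it. The first part is $D\oplus-D$, with $D$ of type $(0,3)$. Give $D$ the weight used above and $D'$ the weight $e^{-\beta\Tr D'^2}$. Then $D'$ is built from four Gaussian matrices and $\|D'\|=O(\beta^{-1/2})$ with probability tending to one. A perturbation of this size does not affect the limit of the spectrum or of the metric. So for $\beta\ge\beta^*+C_0$ the random Dirac operator converges to $d\oplus-d$, which describes two spinor fields on the unit sphere.

\end{document}
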